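\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NB}{\mathbf{NB}}
\newcommand{\CNB}{\mathbf{cNB}}
\newcommand{\cK}{\mathbf{K}}
\newcommand{\cI}{\mathbf{I}}
\newcommand{\cJ}{\mathbf{J}}
\newcommand{\cS}{\mathbf{S}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Ui}{\mathrm{U}^{\imath}_t}
\newcommand{\NH}{\mathrm{NH}}
\newcommand{\ca}{{\cap}}
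\newcommand{\cu}{{\cup}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gKar}{gKar}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}

\title[Cyclotomic nil-Brauer by interpolation]
{Cyclotomic nil-Brauer and the icanonical basis by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodish, Brundan and Elias constructed a monoidal functor from the
cyclotomic nil-Brauer category to singular Soergel bimodules of type D,
and showed that it identifies both Grothendieck rings with an irreducible
$U_q(\mathfrak{sl}_2)$-module carrying its icanonical basis.
We give a short proof of their theorem.
The functor comes from two partial fraction expansions.
The class of each indecomposable object is then a polynomial in the class
of the generator, and we find its roots by taking graded ranks in all
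lower levels. The proof needs neither Hecke algebras nor the diagrammatics
of Soergel bimodules, and it yields the categorification theorem of
Brundan, Wang and Webster instead of assuming it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\kk$ in which $2\neq0$. For $t\in\{0,1\}$, Brundan, Wang and
Webster defined the {\em nil-Brauer category} $\NB_t$ in \cite{BWW1}. They
proved in \cite{BWW2} that its Grothendieck ring is an integral form $\Ui$
of the split iquantum group of rank one. For each {\em level}, that is,
each $l\in\N$ with $l\equiv t\pmod 2$, the algebra $\Ui$ surjects onto the
integral form $\V(l)$ of the irreducible $U_q(\mathfrak{sl}_2)$-module of
dimension $l+1$. Bodish, Brundan and Elias \cite{BBE} lifted this
surjection to a monoidal quotient $\CNB_l$ of $\NB_t$, the
{\em cyclotomic nil-Brauer category} (Definition~\ref{cycdef}).

Their theorem compares $\CNB_l$ with a category of bimodules.
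Grade $R:=\kk[x_1,\dots,x_l]$ by $\deg x_i=2$, and consider its subalgebras
\[
C:=\kk[x_1^2,\dots,x_l^2]^{S_l}\ \subseteq\ A:=R^{S_l}\ \subseteq\
A':=R^{S_1\times S_{l-1}}.
\]
Let $s_0$ be the automorphism of $R$ which changes the sign of $x_1$.
Let $B$ be $q^{1-l}A'$, regarded as a graded $(A,A)$-bimodule by
$a\cdot f\cdot a':=s_0(a)fa'$. When $l\geq2$, it is an object of the
monoidal category $\cS:=\mathbf{End}_{\mathfrak{eSBim}}(A)$ of extended
singular Soergel bimodules of type
$\mathrm{A}_{l-1}\backslash\mathrm{D}_l/\mathrm{A}_{l-1}$
(Definition~\ref{sdef}).

\begin{main}[\cite{BBE}]
For each level $l\geq2$, there exists a $C$-linear graded monoidal functor
$\Theta:\CNB_l\to\cS$ which takes the generating object to the bimodule
$B$ and has the following properties.
\begin{enumerate}
\item The induced map $K_0(\gKar(\CNB_l))\to K_0(\cS)$ is an isomorphism.
\item These two $\Z[q,q^{-1}]$-algebras are isomorphic to $\V(l)$, with
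the multiplication it inherits from $\Ui$.
\item In either category, the classes of the indecomposable objects,
suitably shifted, correspond to the icanonical basis of $\V(l)$.
\end{enumerate}
\end{main}

The proof in \cite{BBE} defines the image of the crossing by extending the
diagrammatic calculus for singular Soergel bimodules. It then takes the
primitive idempotents and the categorification theorem of \cite{BWW2},
computes part of the Kazhdan--Lusztig basis of a $q$-Schur algebra of
type D, and matches the two using Williamson's character map and
homomorphism formula \cite{Wil}. The proof given here uses none of these.
It has three steps.

\smallskip
{\em The functor.}
We embed $B\otimes_AB$ in a space of $l\times l$ matrices of rational
functions, where the crossing is given by the formula \eqref{crossing}.
It preserves $B\otimes_AB$ because it kills $1\otimes1$ and satisfies the
dot sliding relations.

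\smallskip
{\em Interpolation.}
Modulo morphisms which factor through fewer strings, the endomorphism
algebra of $n$ strings is a quotient of a nil-Hecke algebra. Hence at most
one new indecomposable object $B^{(n)}$ appears with $n$ strings, and it
vanishes in all levels $l<n$. Its class is a polynomial $p_n(b)$ in the
class $b$ of the generator. This polynomial has leading term $b^n/[n]!$
and the same parity as $n$, and it does not depend on $l$.
The bimodule $B$ has graded rank $[l]$, so $p_n([l])=0$ for every level
$l<n$. These conditions determine $p_n$. For instance, when $t=0$ they force
\[
p_4(b)=\frac{(b^2-[0]^2)(b^2-[2]^2)}{[4]!}.
\]
In general, they give exactly the product formula of Berman and Wang
\cite{BeW} for the icanonical basis.

\smallskip
{\em Indecomposability.}
A filtration of $B^{\otimes n}\otimes_AR$ bounds the degrees of bimodule
homomorphisms from below. The bound shows that the images of
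$B^{(0)},\dots,B^{(l)}$ are indecomposable and distinct. There are only
$l+1$ double cosets, so $\cS$ has no other indecomposables.

\smallskip
We quote four published results: some basic relations and a spanning set
in $\NB_t$ (Theorem~\ref{basic}), the fact that the nil-Hecke algebra is a
matrix algebra \eqref{nilhecke}, the formula for the icanonical basis
(Theorem~\ref{bermanwang}), and the parametrization of indecomposable
singular Soergel bimodules by double cosets (Theorem~\ref{williamson}).
No result of \cite{BBE} or \cite{BWW2} is assumed.

Several of the ideas do have precedents. From \cite{BBE} we borrow the
square root argument in Lemma~\ref{monic}, and the method of proving a
relation by commuting it with dots and evaluating on
$1\otimes\cdots\otimes1$. The bound in Lemma~\ref{bound} is also obtained
there, by counting Dyck words after applying the homomorphism formula.
We get it directly from a standard filtration of the kind used by Soergel
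\cite{Soe}. Factoring out diagrams with fewer propagating strings is a
familiar device for algebras of Brauer type, and it underlies the
triangular structure on $\NB_t$ in \cite{BWW2}.

The closest later work is that of Brundan, Song and Wang \cite{BSW}.
Building on \cite{BBE} and on the idempotents of \cite{BWW2}, they prove
over an algebraically closed field that $\Theta$ is fully faithful, as
conjectured in \cite{BBE}. They describe the localized bimodules by paths
in a hypercube \cite[Th.~3.14]{BSW} and give an algebraic formula for the
crossing \cite[Th.~3.18]{BSW}, so we claim no priority for either idea.
Gao, Rui and Song \cite{GRS} use singular Soergel bimodules and degree
bounds to identify icanonical bases in affine type over $\mathbb C$.
The step which seems to be new here is the interpolation across levels.
We do not treat full faithfulness, nor the Kazhdan--Lusztig characters and
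diagrams for idempotents which accompany the Main Theorem in \cite{BBE}.

\vspace{2mm}
\noindent
{\em General conventions.}
Morphism spaces are $\Z$-graded, while $\cong$, direct summands and
indecomposability refer to morphisms of degree $0$. We write $q$ for the
shift which raises degrees by one. For $f=\sum a_dq^d\in\N[q,q^{-1}]$, put
$fX:=\bigoplus_d q^dX^{\oplus a_d}$. The envelope $\gKar$ adjoins shifts,
finite direct sums and summands, and $K_0$ is the split Grothendieck ring.
Finally, $[n]:=(q^n-q^{-n})/(q-q^{-1})$, $[n]!:=[1][2]\cdots[n]$, and
$\equiv$ between integers means congruence modulo $2$.

\section{The cyclotomic nil-Brauer category}\label{secnb}

We fix $t\in\{0,1\}$ but allow the level to vary. After recalling the
definitions, we obtain a list of candidates for the indecomposable objects.
That the candidates are non-zero will only be seen in
Section~\ref{secmain}.

\subsection{Symmetric functions}
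Let $\Lambda=\kk[e_1,e_2,\dots]$ be the algebra of symmetric functions,
with $\deg e_r=2r$ and $e_0=1$. Put
\[
e(u):=\sum_{r\geq0}e_ru^{-r},\qquad
Q(u)=\sum_{r\geq0}q_ru^{-r}:=\frac{e(u)}{e(-u)}.
\]
The coefficients of $e(u)e(-u)$ generate a subalgebra $\Lambda^{[2]}$.
Modulo products of elements of positive degree, the $u^{-2r}$-coefficient
of this series is $2e_{2r}$, and $q_{2r-1}$ is $2e_{2r-1}$. Hence $\Lambda$
is the polynomial algebra $\Lambda^{[2]}[q_1,q_3,\dots]$.
Evaluation at $x_1,\dots,x_l$ is a surjection $\ev_l:\Lambda\to A$. Its
kernel is generated by the $e_r$ with $r>l$, and $\ev_l(\Lambda^{[2]})=C$.

\subsection{The nil-Brauer category}
Strings are numbered from the left, and juxtaposition means composition.
A subscript $i$ on a generator means that it has $i-1$ identity strings on
its left, and as many as needed on its right. Identity morphisms are
denoted by $1$.

\begin{defin}[\cite{BWW1}, with scalars extended as in \cite{BBE}]
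The strict graded $\Lambda^{[2]}$-linear monoidal category
$(\NB_t,\star,\one)$ is generated by an object $B$ and morphisms
\[
y:B\to B,\qquad \tau:B\star B\to B\star B,\qquad
\ca:B\star B\to\one,\qquad \cu:\one\to B\star B
\]
of degrees $2,-2,0,0$, called the dot, crossing, cap and cup.
With $E:=\cu\ca$, the relations are
\begin{align}
\ca_1\cu_2&=1=\ca_2\cu_1, & \ca\cu&=t,\label{r1}\\
\ca(y_1+y_2)&=0, & y_1\tau-\tau y_2&=1-E,\label{r2}\\
\ca\tau&=0, & \ca_2\tau_1&=\ca_1\tau_2,\label{r3}\\
\tau^2&=0, & \tau_1\tau_2\tau_1&=\tau_2\tau_1\tau_2.\label{r4}
\end{align}
\end{defin}

A string diagram is {\em reduced} if it has no closed components, no string
crosses itself or has more than one critical point, and no two strings
cross more than once.

\begin{theo}[{\cite[Secs.~2 and 5]{BWW1}}]\label{basic}
The following hold in $\NB_t$.
\begin{enumerate}
\item $\tau y_1-y_2\tau=1-E$.
\item There is a $\Lambda^{[2]}$-algebra homomorphism
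$\zeta:\Lambda\to\End(\one)$ with $\zeta(q_r)=-2(-1)^t\,\ca y_2^r\cu$ for
all $r\geq1$, and
\[
\zeta(Q(u))\star1_B=\Big(\frac{u-y}{u+y}\Big)^2\star\zeta(Q(u)).
\]
\item For each perfect matching of $n$ lower and $m$ upper points, choose
a reduced diagram and a point on each of its strings. The diagrams obtained
by placing any numbers of dots at these points span
$\Hom(B^{\star n},B^{\star m})$ over $\Lambda$, where $a\in\Lambda$ acts
by $f\mapsto f\star\zeta(a)$.
\end{enumerate}
\end{theo}

Part (3) is the easy half of the basis theorem of \cite{BWW1}; linear
independence will not be needed. We always choose the diagrams so that all
caps lie below all cups. By (3), $\Hom(B^{\star n},B^{\star m})$ is
finite-dimensional in each degree, and it is zero unless $m\equiv n$.

\subsection{Cyclotomic quotients}

\begin{defin}[{\cite[Sec.~1]{BBE}}]\label{cycdef}
For a level $l$, let $\CNB_l:=\NB_t/\cI_l$, where $\cI_l$ is the two-sided
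tensor ideal generated by $\zeta(e_l)\star1_B+1_B\star\zeta(e_l)$ and the
$\zeta(e_r)$ with $r>l$.
\end{defin}

The kernel of $\ev_l$ acts as zero on $\CNB_l$, so this category is
$C$-linear.

\begin{lem}\label{monic}
The ideal $\cI_l$ contains $\sum_{s=0}^l(-y)^s\star\zeta(e_{l-s})$.
\end{lem}

\begin{proof}
We have $e(u)^2=Q(u)\cdot e(u)e(-u)$, and the coefficients of $e(u)e(-u)$
are scalars. By Theorem~\ref{basic}(2), the series $\zeta(e(u))\star1_B$
and $\frac{u-y}{u+y}\star\zeta(e(u))$ therefore have the same square. They
commute, and their sum is invertible since it has constant term $2$. So
they are equal, and
\[
\zeta(e(u))\star1_B+1_B\star\zeta(e(u))=\frac{2u}{u+y}\star\zeta(e(u)).
\]
Now take the coefficient of $u^{-l}$.
\end{proof}

\subsection{Candidates for the indecomposable objects}
Put $\cK:=\gKar(\NB_t)$. Its spaces of degree $0$ morphisms are
finite-dimensional, so it is a Krull--Schmidt category. We say that an
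ideal {\em kills} an object if it contains the identity of that object.
The next lemma is standard.

\begin{lem}\label{ks}
Let $\cJ,\cJ'$ be homogeneous ideals of $\cK$, not necessarily tensor
ideals, and let $X\in\cK$ be indecomposable.
\begin{enumerate}
\item The category $\cK/\cJ$ is Krull--Schmidt. The isomorphism classes of
its indecomposables correspond bijectively to those of the indecomposables
of $\cK$ not killed by $\cJ$.
\item If $\cJ+\cJ'$ kills $X$, then $\cJ$ or $\cJ'$ does.
\item If the ideal generated by $1_Y$ kills $X$, then $X$ is a summand of
a shift of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cJ$ does not kill $X$, then $\cJ(X,X)_0$ lies in the radical of the
local ring $\End(X)_0$. This proves (2). It also shows that the quotient
ring is local, and that an element which is invertible modulo $\cJ$ is
invertible, which gives (1). In (3), $1_X$ is a sum of composites
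$X\to q^dY\to X$ of degree $0$ morphisms, and one of the terms must be
invertible.
\end{proof}

In particular, extending $\cI_l$ to $\cK$, idempotents split in
$\cK/\cI_l$. We may thus identify $\cK/\cI_l$ with $\gKar(\CNB_l)$.

Let $\NH_n$ be the nil-Hecke algebra over $\Lambda$. It has generators
$y_1,\dots,y_n,\tau_1,\dots,\tau_{n-1}$. Its relations are \eqref{r4},
$y_i\tau_i-\tau_iy_{i+1}=1=\tau_iy_i-y_{i+1}\tau_i$, and the commutativity
of generators on disjoint strings. Put $Z:=\Lambda[y_1,\dots,y_n]^{S_n}$.
It is well known (see \cite[Sec.~3]{Lau}) that $\Lambda[y_1,\dots,y_n]$ is
free over $Z$ on the monomials $y_1^{a_1}\cdots y_n^{a_n}$ with
$0\leq a_i<i$, and that there is an isomorphism of graded algebras
\begin{equation}\label{nilhecke}
\NH_n\cong\End_Z\big(\Lambda[y_1,\dots,y_n]\big)
\end{equation}
under which polynomials act by multiplication. The degrees of these
monomials have generating function $q^{\binom n2}[n]!$.

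\begin{theo}\label{candidates}
There are objects $B^{(n)}\in\cK$ for $n\geq0$, each indecomposable or
zero, and elements $\mu_{m,n}\in\N[q,q^{-1}]$, such that
\begin{equation}\label{decomp}
B^{\star n}\cong[n]!\,B^{(n)}\oplus
\bigoplus_{m<n,\ m\equiv n}\mu_{m,n}B^{(m)}.
\end{equation}
Moreover, $\cI_l$ kills $B^{(n)}$ for every level $l<n$.
\end{theo}

\begin{proof}
We use induction on $n$. Let $\cJ_n$ be the ideal of $\cK$ generated by the
identity of $\bigoplus_{m<n}B^{\star m}$. Modulo $\cJ_n$, the endomorphisms
$E_i$ of $B^{\star n}$ vanish, as do all the diagrams in
Theorem~\ref{basic}(3) which contain a cap. So Theorem~\ref{basic} gives a
surjective homomorphism
\[
\NH_n\twoheadrightarrow\End_{\cK/\cJ_n}(B^{\star n}).
\]
The matrix units in \eqref{nilhecke} now show that $B^{\star n}\cong[n]!\,P$
in $\cK/\cJ_n$, for an object $P$ whose endomorphism algebra is a quotient
of $Z$. As $Z_0=\kk$, this object is indecomposable or zero. Let $B^{(n)}$
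be the corresponding indecomposable of $\cK$ in the first case, and zero in
the second.

By Lemma~\ref{ks}(1), the indecomposable summands of $B^{\star n}$ not
killed by $\cJ_n$ add up to $[n]!\,B^{(n)}$. By Lemma~\ref{ks}(3) and
induction, any other indecomposable summand is a shift of some $B^{(m)}$
with $m<n$. In that case $\Hom(B^{\star n},B^{\star m})\neq0$, so
$m\equiv n$. This proves \eqref{decomp}.

Suppose that $l<n$. By Lemma~\ref{monic}, $\cI_l$ contains the endomorphism
$F:=\sum_{s=0}^le_{l-s}(-y_n)^s$ of $B^{\star n}$. The monomials
$1,y_n,\dots,y_n^l$ belong to our basis, so the matrix of $F$ under
\eqref{nilhecke} has the entry $(-1)^l$ in position $(y_n^l,1)$. A matrix
with an invertible entry generates the unit ideal. Hence $\cI_l+\cJ_n$
kills $B^{\star n}$, and so also $B^{(n)}$. If $B^{(n)}\neq0$ then $\cJ_n$
does not kill it, so $\cI_l$ does by Lemma~\ref{ks}(2).
\end{proof}

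\subsection{The module \texorpdfstring{$\V(l)$}{V(l)}}
Let $e,f,k^{\pm1}$ be the usual generators of $U_q(\mathfrak{sl}_2)$, and
let $\eta_l$ be a highest weight vector in its irreducible module of
highest weight $l$. Then $\V(l)$ is the $\Z[q,q^{-1}]$-span of the vectors
$f^n\eta_l/[n]!$. The element $b:=f+qk^{-1}e$ generates a polynomial
algebra $\Q(q)[b]$, which contains the {\em idivided powers}
\begin{equation}\label{idp}
b^{(n)}:=
\begin{cases}
\displaystyle\frac1{[n]!}\prod_{0\leq j<n,\ j\equiv t}(b^2-[j]^2)
&\text{for even $n$,}\\[5mm]
\displaystyle\frac b{[n]!}\prod_{0<j<n,\ j\equiv t}(b^2-[j]^2)
&\text{for odd $n$.}
\end{cases}
\end{equation}

\begin{theo}[\cite{BaW,BeW}]\label{bermanwang}
The $b^{(n)}$ form a basis of a $\Z[q,q^{-1}]$-subalgebra $\Ui$ of
$\Q(q)[b]$. For each level $l$, the vectors $b^{(n)}\eta_l$ with
$0\leq n\leq l$ form the icanonical basis of $\V(l)$, and
$b^{(n)}\eta_l=0$ for $n>l$.
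\end{theo}

Thus $\V(l)$ is the quotient of the commutative algebra $\Ui$ by the ideal
spanned by the $b^{(n)}$ with $n>l$. This is the algebra structure meant in
the Main Theorem.

\section{Reminders about singular Soergel bimodules}

All we need from the general theory is the number of indecomposables.
Assume in this section that $l\geq2$. The Weyl group $W$ of type
$\mathrm D_l$ acts on $R$. Its simple reflections are the transpositions
$s_1,\dots,s_{l-1}$ and $s_{-1}:=s_0s_1s_0$, and conjugation by $s_0$
permutes them. For a set $I$ of simple reflections, let $W_I$ be the
subgroup that they generate and $R^I$ be its algebra of invariants.

\begin{defin}[\cite{Wil,BBE}]\label{sdef}
Form all tensor products of the $(R^I,R^J)$-bimodules $R^K$ with
$K\subseteq I\cap J$, then close under shifts, finite direct sums and
summands. The results are the {\em singular Soergel bimodules}. The
{\em extended} ones are obtained by also allowing as tensor factors the
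twisting bimodules $s_0R^I$. Here $s_0R^I$ is the right regular
$R^I$-module, with $s_0(R^I)$ acting on the left through $s_0$. Let $\cS$
be the category of extended singular Soergel $(A,A)$-bimodules.
\end{defin}

Up to a shift, $B$ is the restriction of $s_0A'$ to $A$ on both sides, so
$B\in\cS$. The category $\cS$ is $C$-linear since $W$ and $s_0$ fix $C$.
It is Krull--Schmidt since its objects are finitely generated graded
bimodules.

\begin{theo}[{\cite[Th.~1]{Wil}}]\label{williamson}
If $\kk$ is infinite, the indecomposable singular Soergel
$(R^I,R^J)$-bimodules, up to isomorphism and shift, are in bijection with
$W_I\backslash W/W_J$.
\end{theo}

The standing assumptions of \cite{Wil} hold here because $2\neq0$ in $\kk$.
Indeed, the fixed space of a signed permutation has the same dimension as
in characteristic $0$, so the representation is reflection faithful. Also
$R$ is graded free over each $R^I$ with the usual graded rank, since no odd
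prime is a torsion prime in types A and D \cite{Dem}.

\begin{cor}\label{count}
If $\kk$ is infinite, $\cS$ has at most $l+1$ indecomposable objects up to
isomorphism and shift.
\end{cor}

\begin{proof}
Twisting by $s_0$ on both sides permutes the generating bimodules $R^K$.
In any tensor product, we can therefore move the twisting bimodules to the
left and cancel them in pairs. So an indecomposable in $\cS$ is either a
singular Soergel $(A,A)$-bimodule or the twist of a singular Soergel
$(s_0(A),A)$-bimodule. Their number is at most
\[
|S_l\backslash W/S_l|+|s_0S_ls_0\backslash W/S_l|
=|S_l\backslash(W\sqcup s_0W)/S_l|.
\]
Since $W\sqcup s_0W=\{\pm1\}^l\rtimes S_l$, this counts the $S_l$-orbits on
$\{\pm1\}^l$, of which there are $l+1$.
\end{proof}

\section{Calculations with the bimodule \texorpdfstring{$B$}{B}}

This section uses only elementary algebra, and $l\geq1$ is any level.
We construct the images of the four generators, denoting them again by
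$y,\tau,\ca,\cu$, and then prove the degree bound.

\subsection{Coordinates}
Let $\sigma_i$ be the automorphism of $R$ which changes the sign of $x_i$,
so $\sigma_1=s_0$. Recall that
\begin{equation}\label{present}
A'\cong A[z]\Big/\prod_{i=1}^l(z-x_i),\qquad x_1\leftrightarrow z.
\end{equation}
Let $f\mapsto f_i$ be the $A$-algebra homomorphism $A'\to R$ induced by the
transposition $(1\ i)$. Then $f_1=f$ and $s_0(f)_i=\sigma_i(f_i)$.
Define $y:B\to B$ to be multiplication by $x_1$.

By \eqref{present}, $B^{\otimes n}:=B\otimes_A\cdots\otimes_AB$ is a free
right $A$-module with basis
\begin{equation}\label{basis}
y_1^{a_1}\cdots y_n^{a_n}(1\otimes\cdots\otimes1)\qquad(0\leq a_i<l).
\end{equation}
In particular, its graded rank is $[l]^n$.

\begin{lem}\label{rigid}
Let $D$ be a bimodule endomorphism of $B^{\otimes n}$ of negative degree.
If for each $i$ there is a $j$ with $Dy_i=y_jD$, then $D=0$.
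\end{lem}

\begin{proof}
The vector $1\otimes\cdots\otimes1$ lies in the lowest degree, so $D$ kills
it. Hence $D$ kills the basis \eqref{basis}.
\end{proof}

Let $\KK$ be the fraction field of $R$. We attach a matrix
$(v_{ij})\in\KK^{l\times l}$ to each $v\in B^{\otimes2}$ by
\[
(f\otimes g)_{ij}:=\sigma_j(f_i)\,g_j.
\]
This is well defined, since $fa\otimes g$ and $f\otimes s_0(a)g$ both give
$\sigma_j(f_ia)g_j$ for $a\in A$. The basis vector $x_1^r\otimes x_1^s$ has
entries $\sigma_j(x_i)^rx_j^s$. For fixed $j$ the $\sigma_j(x_i)$ are
distinct, so two applications of the Vandermonde determinant show that $v$
is determined by its matrix. We regard $B^{\otimes2}$ as a subset of
$\KK^{l\times l}$. For $a,a'\in A$, we have
\begin{equation}\label{coords}
(a\cdot v\cdot a')_{ij}=\sigma_i\sigma_j(a)\,v_{ij}\,a',\qquad
(y_1v)_{ij}=\sigma_j(x_i)\,v_{ij},\qquad (y_2v)_{ij}=x_jv_{ij}.
\end{equation}
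In particular, on diagonal entries the two actions of $A$ agree and
$y_1+y_2$ is zero.

Put $c_i:=\prod_{k\neq i}(x_k+x_i)$ and $d_i:=\prod_{k\neq i}(x_k-x_i)$.
Comparing residues gives the partial fraction expansions
\begin{equation}\label{pf}
\prod_k\frac1{x_k+u}=\sum_k\frac1{d_k(x_k+u)},\qquad
\frac1u\prod_k\frac{x_k-u}{x_k+u}=\frac1u-\sum_k\frac{2c_k}{d_k(x_k+u)}.
\end{equation}
Setting $u=x_i$ in each of them, we get
\begin{equation}\label{key}
\sum_k\frac{c_i}{d_k(x_i+x_k)}=\frac1{2x_i}
=\sum_k\frac{c_k}{d_k(x_i+x_k)}.
\end{equation}

\subsection{The cup and the cap}
For $f\in A'$, let $\tr(f):=\sum_kf_k/d_k$. This map is $A$-linear. It takes
values in $A$, because $\tr((-x_1)^r)$ is the coefficient of $u^{-r-1}$ in
the first expansion in \eqref{pf}. For $0\leq r<l$, put
$\beta_r:=e_r(x_2,\dots,x_l)$ and $\beta_r^\vee:=(-x_1)^{l-1-r}$. Then
\begin{equation}\label{lagrange}
\sum_r(\beta_r)_i(\beta_r^\vee)_j=\prod_{k\neq i}(x_k-x_j)=\delta_{ij}d_j.
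\end{equation}
Define right $A$-linear maps $\ca:B^{\otimes2}\to A$ and
$\cu:A\to B^{\otimes2}$, both of degree $0$, by
\[
\ca(f\otimes g):=\tr(s_0(f)g),\qquad
\cu(1):=\sum_r\beta_r\otimes s_0(\beta_r^\vee).
\]
By \eqref{lagrange} and $\sigma_j(d_j)=c_j$, they are given in coordinates
by
\begin{equation}\label{cupcap}
\ca(v)=\sum_k\frac{v_{kk}}{d_k},\qquad \cu(1)_{ij}=\delta_{ij}c_j.
\end{equation}

\begin{lem}\label{easy}
The maps $\ca$ and $\cu$ are bimodule homomorphisms. They satisfy
\eqref{r1}, as well as
\[
\ca(y_1+y_2)=0,\qquad(y_1+y_2)\cu=0,\qquad
-2(-1)^t\,\ca y_2^r\cu=\ev_l(q_r)\quad(r\geq1).
\]
\end{lem}

\begin{proof}
Only diagonal entries are involved in \eqref{cupcap}. This gives left
$A$-linearity and the two relations containing $y_1+y_2$. Taking $i=1$ or
$j=1$ in \eqref{lagrange} gives
$\sum_r\beta_r\tr(\beta_r^\vee f)=f=\sum_r\tr(f\beta_r)\beta_r^\vee$ for
$f\in A'$. Hence
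\[
\ca_2\cu_1(f)=\sum_r\beta_r\tr(\beta_r^\vee f)=f,\qquad
\ca_1\cu_2(f)=s_0\Big(\sum_r\tr(s_0(f)\beta_r)\beta_r^\vee\Big)=f.
\]
Next, $\ca y_2^r\cu$ is multiplication by $\sum_kx_k^rc_k/d_k$. Multiplying
the second expansion in \eqref{pf} by $u$ and then replacing $u$ by $-u$,
we find that
\[
(-1)^l\ev_l(Q(u))=1-2\sum_{r\geq0}(\ca y_2^r\cu)\,u^{-r}.
\]
Since $l\equiv t$, the constant term says that $\ca\cu=t$, and the other
terms give the last relation.
\end{proof}

\subsection{The crossing}
The formulae \eqref{coords} and \eqref{cupcap} extend the bimodule
structure and the maps $y_1$, $y_2$, $\ca$, $E$ to all of
$\KK^{l\times l}$. Define an operator $\tau$ on this space by
\begin{equation}\label{crossing}
(\tau v)_{ij}:=\frac{v_{ij}-v_{ji}}{x_i-x_j}\quad(i\neq j),\qquad
(\tau v)_{ii}:=\sum_k\frac{c_i\,v_{kk}}{d_k(x_i+x_k)}-\frac{v_{ii}}{2x_i}.
\end{equation}

\begin{lem}\label{slide}
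The operator $\tau$ restricts to a bimodule endomorphism of $B^{\otimes2}$
of degree $-2$. It satisfies $\ca\tau=0$, $\tau\cu=0$ and
\begin{equation}\label{dots}
y_1\tau-\tau y_2=1-E=\tau y_1-y_2\tau.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{coords}, $\tau$ commutes with both actions of $A$ and with
$y_1+y_2$. So the two equalities in \eqref{dots} are equivalent. The first
one holds because $(y_1\tau v-\tau y_2v)_{ij}$ equals
\begin{align*}
\frac{x_i(v_{ij}-v_{ji})-(x_jv_{ij}-x_iv_{ji})}{x_i-x_j}&=v_{ij}
&&\text{if $i\neq j$,}\\
\sum_k\frac{(-x_i-x_k)\,c_i\,v_{kk}}{d_k(x_i+x_k)}+v_{ii}
&=v_{ii}-(Ev)_{ii}&&\text{if $i=j$.}
\end{align*}
The second equality in \eqref{key} gives $\tau\cu=0$. It also gives
$\ca\tau=0$, since
\[
\ca\tau(v)=\sum_k\frac{v_{kk}}{d_k}
\Big(\sum_i\frac{c_i}{d_i(x_i+x_k)}-\frac1{2x_k}\Big).
\]

All entries of $1\otimes1$ equal $1$, so the first equality in \eqref{key}
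gives $\tau(1\otimes1)=0$. Thus the right $A$-module
$\{v\in B^{\otimes2}\mid\tau v\in B^{\otimes2}\}$ contains $1\otimes1$. It
is stable under $y_1$ and $y_2$ by \eqref{dots}, so it contains the basis
\eqref{basis}. Therefore $\tau$ preserves $B^{\otimes2}$. Its degree is
clear from \eqref{crossing}.
\end{proof}

\begin{lem}\label{braid}
These bimodule homomorphisms satisfy \eqref{r3} and \eqref{r4}.
\end{lem}

\begin{proof}
We apply Lemma~\ref{rigid} three times. First consider the rotated crossing
$\tau':=\ca_1\tau_2\cu_3$, an endomorphism of $B^{\otimes2}$ of degree $-2$.
By \eqref{r1}, $\ca_1(1-E_2)\cu_3=E-1$. So \eqref{dots} and
Lemma~\ref{easy} give
\begin{align*}
\tau'y_2&=\ca_1(y_3\tau_2+1-E_2)\cu_3=y_1\tau'-(1-E),\\
\tau'y_1&=-\ca_1y_2\tau_2\cu_3=-\ca_1(\tau_2y_3+1-E_2)\cu_3=y_2\tau'+(1-E).
\end{align*}
Thus $\tau-\tau'$ interchanges $y_1$ and $y_2$, and so $\tau=\tau'$.
Substituting $\tau'$ for $\tau$ in $\ca_2\tau_1$ and in $\tau_2\cu_1$, and
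straightening the zig-zags, we get
\begin{equation}\label{pitchfork}
\ca_2\tau_1=\ca_1\tau_2,\qquad\tau_2\cu_1=\tau_1\cu_2.
\end{equation}
Together with Lemma~\ref{slide}, this proves \eqref{r3}.

Next, since $E\tau=\tau E=0$, we have
\[
\tau^2y_1=\tau y_2\tau+\tau=(y_1\tau-1+E)\tau+\tau=y_1\tau^2.
\]
As $\tau^2$ also commutes with $y_1+y_2$, it commutes with both dots.
So $\tau^2=0$.

Finally, let $D:=\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$. Moving a dot
through $D$ by \eqref{dots}, and using $\tau^2=0$, gives
\begin{align*}
Dy_1-y_3D&=(\tau_2E_1\tau_2-\tau_1E_2\tau_1)+E_2\tau_1\tau_2-\tau_1\tau_2E_1,\\
Dy_3-y_1D&=(\tau_1E_2\tau_1-\tau_2E_1\tau_2)+E_1\tau_2\tau_1-\tau_2\tau_1E_2.
\end{align*}
The bracketed terms cancel by \eqref{pitchfork}. Each remaining term
acquires a factor $\tau_i^2$ on applying \eqref{pitchfork}; for example,
$E_2\tau_1\tau_2=\cu_2\ca_1\tau_2^2$. So $Dy_1=y_3D$ and $Dy_3=y_1D$.
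Since $D$ commutes with $y_1+y_2+y_3$, it also commutes with $y_2$.
Hence $D=0$.
\end{proof}

\subsection{A degree bound}
From now on, $\Hom$ between bimodules means bimodule homomorphisms.

\begin{lem}\label{bound}
The space $\Hom(A,B^{\otimes N})$ is zero if $N$ is odd. If $N=2n$, it is
zero in degrees less than $-n(n-1)$, and has dimension at most $1$ in
degree $-n(n-1)$.
\end{lem}

\begin{proof}
For $X\subseteq\{1,\dots,l\}$, put $\sigma_X:=\prod_{i\in X}\sigma_i$. Let
$R_X$ be the $(A,R)$-bimodule $R$, with $A$ acting on the left through
$\sigma_X$. By \eqref{present},
\[
B\otimes_AR_X\cong q^{1-l}\,R[z]\Big/\prod_i\big(z-\sigma_X(x_i)\big).
\]
Evaluation at $z=\sigma_X(x_i)$ is the map
$f\otimes g\mapsto\sigma_X(f_i)g$. It is a bimodule homomorphism to
$R_{X\triangle\{i\}}$, where $\triangle$ denotes symmetric difference.

List the indices as $i_1,\dots,i_l$, with the elements of $X$ last. Let
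$M_p$ be the common kernel of the evaluations for $i_1,\dots,i_p$. The
$\sigma_X(x_i)$ are distinct elements of a domain, so $M_p$ is the ideal
generated by $\prod_{s\leq p}(z-\sigma_X(x_{i_s}))$. For $p<l$, the next
evaluation maps $M_p$ onto a principal ideal of $R$ with a non-zero
generator of degree $2p$. Thus $B\otimes_AR_X=M_0\supset\cdots\supset M_l=0$
and
\[
M_p/M_{p+1}\cong q^{1-l+2p}R_{X\triangle\{i_{p+1}\}}.
\]
Call $1-l+2p$ the {\em weight} of the step from $X$ to
$X\triangle\{i_{p+1}\}$. The steps leaving $X$ have distinct weights. Those
which add an element have weight at least $1-l$, and those which remove one
have weight at least $l+1-2|X|$.

The functor $B\otimes_A-$ is exact. By induction, $B^{\otimes N}\otimes_AR$
therefore has a filtration with one section $q^wR_X$ for each walk of $N$
steps starting at $\varnothing$, where $X$ is the end of the walk and $w$ is
its total weight. Now $B^{\otimes N}$ embeds in $B^{\otimes N}\otimes_AR$,
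and the functor
$\Hom(A,M)=\{v\in M\mid av=va\text{ for all }a\in A\}$ is left exact. This
functor takes $R_\varnothing$ to $R$. It kills every other $R_X$, since then
$\sigma_X$ moves $x_1+\cdots+x_l$. Consequently, in each degree, the
dimension of $\Hom(A,B^{\otimes N})$ is at most that of $\bigoplus q^wR$,
the sum being over the closed walks.

There are no closed walks of odd length. One of length $2n$ consists of $n$
additions and $n$ removals. Its $k$th removal from the end starts from a
set of size at most $k$. So its weight is at least
\[
n(1-l)+\sum_{k=1}^n(l+1-2k)=-n(n-1).
\]
If equality holds, the first removal starts from a set of size $n$, so all
the additions come first. The weight of every step is then prescribed, and
this determines the walk.
\end{proof}

\section{Main results}\label{secmain}

We now combine the candidates from Section~\ref{secnb} with the bimodules
of all levels. In level $0$, we take $A=C=\kk$ and $B=0$.

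\subsection{Construction of the monoidal functor}

\begin{theo}\label{functor}
For each level $l\geq0$, there is a $C$-linear graded monoidal functor
$\Theta_l$ from $\CNB_l$ to the category of graded $(A,A)$-bimodules on
which the two actions of $C$ agree, with $\Theta_l(B)=B$. For $l\geq2$, it
takes values in $\cS$.
\end{theo}

\begin{proof}
Let $\Lambda^{[2]}$ act on the target through $\ev_l$. For $l\geq1$,
Lemmas~\ref{easy}, \ref{slide} and \ref{braid} verify all of
\eqref{r1}--\eqref{r4}. For $l=0$, the zero maps satisfy these relations
because $t=0$. So we obtain a $\Lambda^{[2]}$-linear graded monoidal functor
on $\NB_t$.

It sends $\zeta(q_r)$ to multiplication by $\ev_l(q_r)$, by
Lemma~\ref{easy} if $l\geq1$ and trivially if $l=0$. Hence it sends
$\zeta(a)$ to multiplication by $\ev_l(a)$ for every $a\in\Lambda$. In
particular, it kills $\zeta(e_r)$ for $r>l$. It also kills
$\zeta(e_l)\star1_B+1_B\star\zeta(e_l)$, since either $B=0$ or
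$s_0(x_1\cdots x_l)=-x_1\cdots x_l$. Thus it factors through $\CNB_l$.
\end{proof}

\begin{rem}
This is the same functor as in \cite{BBE}. The images of the dot and cup
agree with those in \cite[Sec.~1]{BBE}. They determine the image of the cap
by \eqref{r1}, and then that of the crossing by \eqref{dots} and
Lemma~\ref{rigid}.
\end{rem}

\subsection{Classes of indecomposables}
Extend $\Theta_l$ to the graded Karoubi envelope, and put
$B^{[n]}:=\Theta_l(B^{(n)})$. Using the multiplicities in \eqref{decomp},
define polynomials $p_n\in\Q(q)[b]$ recursively by
\begin{equation}\label{pn}
b^n=[n]!\,p_n(b)+\sum_{m<n,\ m\equiv n}\mu_{m,n}\,p_m(b).
\end{equation}
The decomposition \eqref{decomp} takes place in $\gKar(\NB_t)$, so $p_n$ is
independent of the level.

\begin{theo}\label{interpolate}
We have $p_n=b^{(n)}$ for all $n\geq0$. In level $l$, the bimodule $B^{[n]}$
is non-zero if and only if $n\leq l$.
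\end{theo}

\begin{proof}
In any level $l$, $B^{[n]}$ is a summand of a shift of $B^{\otimes n}$, so
it is a graded free right $A$-module. Apply $\Theta_l$ to \eqref{decomp},
take graded ranks, and compare with \eqref{pn}. Since $B^{\otimes n}$ has
graded rank $[l]^n$, induction shows that $B^{[n]}$ has graded rank
$p_n([l])$. By the last part of Theorem~\ref{candidates}, it follows that
\begin{equation}\label{roots}
p_n([l])=0\qquad\text{for every level }l<n.
\end{equation}

On the other hand, \eqref{pn} shows that $[n]!\,p_n(b)$ equals $g(b^2)$ for
even $n$ and $b\,g(b^2)$ for odd $n$, where $g$ is monic of degree
$\lfloor n/2\rfloor$. If $n$ is even, there are $n/2$ levels $l<n$. If $n$
is odd, there are $(n-1)/2$ non-zero levels $l<n$. In either case,
\eqref{roots} provides $\lfloor n/2\rfloor$ distinct roots $[l]^2$ of $g$.
So $p_n$ is the polynomial \eqref{idp}. Finally, no factor of \eqref{idp}
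vanishes at $b=[l]$ when $l\geq n$.
\end{proof}

\begin{lem}\label{schur}
Let $0\leq m,n\leq l$. There are no non-zero homomorphisms
$B^{[m]}\to B^{[n]}$ of degree $\leq0$, apart from the scalars when $m=n$.
\end{lem}

\begin{proof}
By \eqref{decomp}, $q^{\binom m2}B^{[m]}$ is a summand of $B^{\otimes m}$,
and $q^{-\binom n2}B^{[n]}$ is a summand of $B^{\otimes n}$. So
$\Hom(B^{[m]},B^{[n]})_d$ embeds in the component of degree
$d-\binom m2-\binom n2$ of
\[
\Hom(B^{\otimes m},B^{\otimes n})\cong\Hom(A,B^{\otimes(m+n)}),
\]
the isomorphism being given by cups and caps. If it is non-zero, then
Lemma~\ref{bound} shows that $m+n=2r$ is even and
\[
d\geq\binom m2+\binom n2-r(r-1)=\frac{(m-n)^2}4.
\]
For $d\leq0$, this forces $m=n$ and $d=0$. In that case the same lemma
bounds the dimension by $1$.
\end{proof}

\begin{theo}\label{classify}
Let $l\geq2$. The objects $q^dB^{(n)}$, for $d\in\Z$ and $0\leq n\leq l$,
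form a complete irredundant list of the indecomposables in $\gKar(\CNB_l)$.
Their images $q^dB^{[n]}$ form such a list for $\cS$.
\end{theo}

\begin{proof}
The bimodules $q^dB^{[n]}$ are non-zero by Theorem~\ref{interpolate}, so
they are indecomposable and pairwise non-isomorphic by Lemma~\ref{schur}.
Hence the objects $q^dB^{(n)}$ with $n\leq l$ are non-zero and pairwise
non-isomorphic in $\gKar(\CNB_l)$. By Theorem~\ref{candidates} and
Lemma~\ref{ks}(1), they are indecomposable and there are no others. If
$\kk$ is infinite, Corollary~\ref{count} shows that the list for $\cS$ is
complete too.

If $\kk$ is finite, choose an infinite extension field $\kk'$. Homomorphism
spaces between finitely generated bimodules commute with extension of
scalars. So the $\kk'\otimes B^{[n]}$ still satisfy Lemma~\ref{schur}, and
their shifts form a complete list over $\kk'$ by Corollary~\ref{count}.
Given an indecomposable $M\in\cS$, some $\kk'\otimes q^dB^{[n]}$ is
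therefore a summand of $\kk'\otimes M$. This means that the composition
pairing
\[
\Hom(M,q^dB^{[n]})_0\times\Hom(q^dB^{[n]},M)_0\longrightarrow
\End(B^{[n]})_0=\kk
\]
is non-zero after extending scalars. So it is non-zero over $\kk$, and
$M\cong q^dB^{[n]}$.
\end{proof}

\subsection{Identification of the Grothendieck rings}

\begin{proof}[Proof of the Main Theorem]
Take $\Theta:=\Theta_l$ from Theorem~\ref{functor}. By
Theorem~\ref{classify}, the two Grothendieck rings are free over
$\Z[q,q^{-1}]$, with bases $[B^{(n)}]$ and $[B^{[n]}]$ for $0\leq n\leq l$.
The functor carries the first basis to the second, which proves (1).

Consider the $\Q(q)$-algebra homomorphism
\[
\Q(q)[b]\longrightarrow\Q(q)\otimes_{\Z[q,q^{-1}]}K_0(\gKar(\CNB_l)),
\qquad b\mapsto[B].
\]
By \eqref{decomp} and \eqref{pn}, it sends $p_n$ to $[B^{(n)}]$, and
$p_n=b^{(n)}$ by Theorem~\ref{interpolate}. So it restricts to a surjection
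$\Ui\to K_0(\gKar(\CNB_l))$, whose kernel is spanned by the $b^{(n)}$ with
$n>l$. By Theorem~\ref{bermanwang}, we obtain algebra isomorphisms
\[
\V(l)\xrightarrow{\ \sim\ }K_0(\gKar(\CNB_l))\xrightarrow{\ \sim\ }K_0(\cS),
\qquad b^{(n)}\eta_l\mapsto[B^{(n)}]\mapsto[B^{[n]}].
\]
This proves (2) and (3).
\end{proof}

\begin{rem}
Letting $l$ grow in Theorem~\ref{classify}, we see that all the objects
$q^dB^{(n)}$ are non-zero and pairwise non-isomorphic in $\gKar(\NB_t)$.
The argument just given then produces an isomorphism
$\Ui\to K_0(\gKar(\NB_t))$ with $b^{(n)}\mapsto[B^{(n)}]$. This recovers the
categorification theorem \cite[Th.~B]{BWW2}, in the form used in \cite{BBE}.
\end{rem}

\begin{thebibliography}{BWW2}

\bibitem[BaW]{BaW}
H.~Bao and W.~Wang,
Canonical bases arising from quantum symmetric pairs,
{\em Invent. Math.} {\bf 213} (2018), 1099--1177.

\bibitem[BeW]{BeW}
C.~Berman and W.~Wang,
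Formulae of $\imath$-divided powers in $U_q(\mathfrak{sl}_2)$,
{\em J. Pure Appl. Algebra} {\bf 222} (2018), 2667--2702.

\bibitem[BBE]{BBE}
E.~Bodish, J.~Brundan and B.~Elias,
Cyclotomic nil-Brauer and singular Soergel bimodules of type D,
arXiv:2410.15167.

\bibitem[BSW]{BSW}
J.~Brundan, L.~Song and W.~Wang,
Triangulated equivalences from ibraid group symmetries I: the nil-Brauer
split rank one case, arXiv:2612.32810.

\bibitem[BWW1]{BWW1}
J.~Brundan, W.~Wang and B.~Webster,
The nil-Brauer category,
{\em Ann. Represent. Theory} {\bf 1} (2024), 21--58.

\bibitem[BWW2]{BWW2}
J.~Brundan, W.~Wang and B.~Webster,
Nil-Brauer categorifies the split iquantum group of rank one,
arXiv:2305.05877.

\bibitem[Dem]{Dem}
M.~Demazure,
Invariants sym\'etriques entiers des groupes de Weyl et torsion,
{\em Invent. Math.} {\bf 21} (1973), 287--301.

\bibitem[GRS]{GRS}
M.~Gao, H.~Rui and L.~Song,
Graded cyclotomic BMW algebras and the $\imath$-canonical basis at roots of
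unity, arXiv:2612.48778.

\bibitem[Lau]{Lau}
A.~Lauda,
A categorification of quantum $\mathfrak{sl}(2)$,
{\em Adv. Math.} {\bf 225} (2010), 3327--3424.

\bibitem[Soe]{Soe}
W.~Soergel,
Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen,
{\em J. Inst. Math. Jussieu} {\bf 6} (2007), 501--525.

\bibitem[Wil]{Wil}
G.~Williamson,
Singular Soergel bimodules,
{\em Int. Math. Res. Not.} (2011), no.~20, 4555--4632; arXiv:1010.1283v3.

\end{thebibliography}

\end{document}
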